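\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Large centrally symmetric neighborly spheres]{Non-realizability of large centrally symmetric\\ neighborly spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in each odd dimension $2k-1\ge3$, only finitely many centrally symmetric neighborly spheres are polytopal. None with at least $2(Ck)^{40k}$ vertices is, where $C$ is an absolute constant and the realization need not be symmetric. Earlier results of this kind concern one explicit family of spheres. Our proof combines a Borsuk--Ulam argument with a single $3$-term Pl\"ucker relation, and uses no facet list. It also shows that polytopal centrally symmetric spheres of odd dimension miss the Adin--Stanley upper bound by a constant factor. For spheres of even dimension we prove the opposite: polytopal ones attain this bound asymptotically, although centrally symmetric polytopes do not.
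\end{abstract}

\maketitle

\section{Introduction}

We first describe the results and the certificate behind them; full definitions follow in Section~\ref{sec:apparatus}. A simplicial sphere is \emph{centrally symmetric} (\emph{cs}) if it has a free simplicial involution. A cs $(d-1)$-sphere is \emph{cs-neighborly} if any $\lfloor d/2\rfloor$ vertices, no two of them antipodal, form a face. It is \emph{polytopal} if it is isomorphic to the boundary complex of a convex polytope. We never require that polytope to be symmetric.

Jockusch~\cite{Joc} and Novik and Zheng~\cite{NZ1} constructed a cs-neighborly $(d-1)$-sphere $\Delta^{d-1}_n$ on $2n$ vertices for all $n\ge d\ge4$. Pfeifle~\cite{Pfe} showed that it is not polytopal for $n\ge d+1$, by finding combinations of Pl\"ucker relations adapted to its facets. We show that for large spheres of odd dimension, the particular construction is irrelevant.

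\begin{itemize}
\item For $k\ge2$ and $n\ge N(k)=(Ck)^{40k}$, \emph{no} cs-neighborly $(2k-1)$-sphere on $2n$ vertices is polytopal. It even suffices that some $N(k)$ antipodal pairs satisfy the neighborliness condition among themselves (Theorem~\ref{thm:main}).
\item For $k\ge2$, a polytopal cs $(d-1)$-sphere with many vertices can have almost all of its antipode-free $k$-sets as faces if and only if $d\ge2k+1$ (Theorem~\ref{thm:density}). So the upper bound theorem for cs spheres is asymptotically tight for polytopal spheres exactly when $d\ge4$ is odd (Corollary~\ref{cor:ubt}).
\end{itemize}

\subsection{The certificate}

Only one Pl\"ucker relation is needed, whatever the sphere.

\begin{example}\label{ex:cert}
Take seven vectors in $\RR^5$, and write $[ijklm]$ for the determinant of five of them. The $3$-term Pl\"ucker relation with common part $467$ reads
\begin{equation}\label{eq:cert}
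 [12467]\,[34567]-[13467]\,[24567]+[14567]\,[23467]\ =\ 0 .
\end{equation}
It is therefore impossible that $[13467]$ is negative while the other five determinants are positive.
\end{example}

\subsection{How it applies to $3$-spheres}

Suppose that a $4$-polytope realizes a large cs-neighborly $3$-sphere, with antipodal vertices $v_i,w_i$. Two antipodal pairs span a $4$-cycle that is invariant under the involution. Any two disjoint such cycles are linked, so no hyperplane separates them. By Ramsey's theorem we can pass to a sequence of pairs in which the sign of a determinant depends only on its pattern of $v$'s and $w$'s. Neighborliness and the absence of separating hyperplanes then force the signs of Example~\ref{ex:cert} on
\[
 w_1,\ v_2,\ w_3,\ w_4,\ v_5,\ v_6,\ w_7 .
\]
The calculation is carried out in Lemma~\ref{lem:seven}, and all higher odd dimensions are reduced to it.

\section{Motivation and overview}

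\subsection{What changes when the symmetry is only combinatorial?}

By work of Adin~\cite{Adi} and Stanley (see~\cite{NZ1}), cs-neighborly spheres maximize every face number among cs spheres of given dimension and number of vertices. Polytopes with $P=-P$ stay far below this bound. McMullen and Shephard~\cite{MS} proved that for $d\ge4$ a cs-neighborly $d$-polytope of this kind has at most $2d+2$ vertices. Linial and Novik~\cite{LN} showed that with more than $2^d$ vertices, some non-antipodal pair is not an edge. Barvinok and Novik~\cite{BN} proved that
\begin{equation}\label{eq:BN}
 f_1(P)\ \le\ (1-2^{-d})\,f_0(P)^2/2 .
\end{equation}

All these proofs use the center of $P$, which a polytopal cs sphere need not provide. Bokowski, Ewald and Kleinschmidt~\cite{BEK} found a polytopal cs $3$-sphere without a symmetric realization. Recently, Holleben and Yang~\cite{HY} found cs-neighborly $(d-1)$-spheres with this property for all $d\ge5$; these have $2d+2$ vertices.

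Novik and Zheng asked whether their spheres have non-symmetric realizations~\cite[Section~9]{NZ2}, and Pfeifle's theorem~\cite{Pfe} answers this. Gouveia, Macchia and Wiebe~\cite{GMW} recovered its $3$-dimensional case by linear programming. Both methods start from a list of facets. The further families in~\cite{NZ2} are left open in~\cite{Pfe}, and we know of no earlier bound on the size of an arbitrary polytopal cs-neighborly sphere in any dimension $\ge 3$.

\subsection{Overall strategy}

The obstruction has a topological half and a geometric half. Section~\ref{sec:apparatus} shows that in a realization of a cs-neighborly $(2k-1)$-sphere, no hyperplane has $k$ antipodal pairs on each side. Section~\ref{sec:split} shows that neighborliness forces such a hyperplane once there are enough pairs.

The geometric half borrows three ideas. Passing to homogeneous sequences is a standard use of Ramsey's theorem; see~\cite{CD} for points and~\cite{BKP} for lines. We lower the dimension by contracting pairs of vertices that behave like Shemer's universal edges~\cite{She}. We find these pairs with a minimax version of the low crossing number argument of Chazelle and Welzl~\cite{CW}.

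Section~\ref{sec:construct} contains the construction that works in one dimension more. It follows the idea of Adiprasito and Izmestiev~\cite{AI} that a PL sphere becomes polytopal after enough subdivisions. We must in addition preserve an involution and leave a large subcomplex unsubdivided. The conclusions are drawn in Section~\ref{sec:results}.

\section{Technical apparatus}\label{sec:apparatus}

\subsection{Notation}

A simplicial complex is \emph{cs} if it comes with a simplicial involution $x\mapsto-x$ such that no face contains both $x$ and $-x$. The induced involution of the underlying space then has no fixed point. A set of vertices is \emph{antipode-free} if it contains no pair $\{x,-x\}$.

A set of antipodal pairs is a \emph{$k$-clique} if every antipode-free set of at most $k$ of its vertices is a face. We call these the \emph{faces of the clique}. Thus a cs $(d-1)$-sphere is cs-neighborly if all its pairs together form a $\lfloor d/2\rfloor$-clique. We write $f_j$ for the number of $j$-dimensional faces. For a cs complex $\Delta$ on $2n$ vertices,
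\[
 \delta_k(\Delta)\ =\ \frac{f_{k-1}(\Delta)}{2^k\binom nk}
\]
is the proportion of antipode-free $k$-sets that are faces.

\begin{definition}
A \emph{configuration} in $\RR^{2k+1}$ is a finite sequence of pairs of vectors $(v_i,w_i)$, called \emph{chords}. A \emph{selection} takes at most one vector from each chord.
\begin{enumerate}
\item The configuration is \emph{balanced} if every selection of size $2k+1$ is a basis, and the linear dependence of every selection of size $2k+2$ has $k+1$ positive and $k+1$ negative coefficients.
\item It is \emph{$t$-split} if some linear functional is positive on both vectors of $t$ chords, and negative on both vectors of $t$ other chords.
\end{enumerate}
\end{definition}

\subsection{Two properties of a realization}

The vertices of a simplicial polytope can be perturbed into general position without changing its boundary complex. We represent them by homogeneous coordinates with first entry~$1$.

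\begin{lemma}\label{lem:balanced}
Let $P$ be a simplicial $2k$-polytope with vertices in general position. Let $(v_i,w_i)$ be disjoint pairs of vertices such that every selection of size at most $k$ is a face. Then these pairs form a balanced configuration in $\RR^{2k+1}$.
\end{lemma}

\begin{proof}
By general position, a selection of size $2k+1$ is a basis, and the dependence of a selection of size $2k+2$ has no zero coefficient. Its positive and negative parts are disjoint sets of vertices whose convex hulls meet. Neither part can be a face, so each has at least $k+1$ elements.
\end{proof}

The next lemma is a consequence of the homological Borsuk--Ulam theorem; compare~\cite{Wal}.

\begin{lemma}\label{lem:link}
Let $P$ be a $2k$-polytope and $\alpha$ a continuous involution of $\partial P$ without fixed points. Let $X,Y\subset\partial P$ be invariant subsets, each equivariantly homeomorphic to $S^{k-1}$ with the antipodal map. Then no hyperplane has $X$ and $Y$ strictly on opposite sides.
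\end{lemma}

\begin{proof}
Such a hyperplane would meet the interior of $P$. The part $U$ of $\partial P$ strictly on the side of $X$ is then an open ball disjoint from $Y$. Extend the homeomorphism $S^{k-1}\to X$ to a map from the upper hemisphere of $S^k$ into $U$, and then to the lower hemisphere by equivariance. Since $Y$ is invariant, we obtain an equivariant map $S^k\to Z:=\partial P\setminus Y$.

Let $u\in H^1(Z/\alpha;\FF_2)$ be the class of the double cover $Z\to Z/\alpha$. It pulls back to the generator of $H^1(\RR P^k;\FF_2)$, so $u^k\ne0$. By Alexander duality in $\partial P\cong S^{2k-1}$, we have $H^i(Z;\FF_2)=0$ for $i\ge k$. The Gysin sequence then shows that multiplication by $u$ is injective on $H^i(Z/\alpha;\FF_2)$ for $i\ge k$. Hence $u^{2k}\ne0$, which is impossible on a manifold of dimension $2k-1$.
\end{proof}

\section{Splitting balanced configurations}\label{sec:split}

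\subsection{Seven chords in $\RR^5$}

A \emph{witness} in a configuration in $\RR^5$ consists of a selection $x_1,\dots,x_4$ and two further chords, such that $\det(\,\cdot\,,x_1,\dots,x_4)$ is positive on both vectors of one chord and negative on both vectors of the other. So a witness involves six chords.

A selection, listed by increasing index, spells a word in the letters $v,w$. A balanced configuration in $\RR^5$ is \emph{homogeneous} if the sign of the determinant of a selection of size five depends only on its word~$\omega$. We denote this sign by $\sg\omega\in\{\pm1\}$.

\begin{lemma}\label{lem:seven}
Every homogeneous balanced configuration of seven chords in $\RR^5$ has a witness.
\end{lemma}

\begin{proof}
Suppose there is no witness. We use two rules. By Cramer's rule, balancedness says:
\begin{itemize}
\item[(B)] For every six-letter word $\omega$ we have $\sum_{i=1}^6(-1)^i\sg{\omega\text{ without its $i$-th letter}}=0$.
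\end{itemize}
Two equal adjacent letters contribute cancelling terms to this sum. Next, for a four-letter word $\rho$ and $0\le j\le4$, let $\rho_j^x$ be the word obtained by inserting the letter $x$ after the first $j$ letters of $\rho$, and put
\[
 S_j(\rho)\ =\ (-1)^j\bigl(\sg{\rho_j^v},\ \sg{\rho_j^w}\bigr).
\]
If $x_1,\dots,x_4$ spell $\rho$, these are the signs of $\det(\,\cdot\,,x_1,\dots,x_4)$ on a further chord that comes after exactly $j$ of the four. As there is no witness, we get:
\begin{itemize}
\item[(S)] The pairs $(+,+)$ and $(-,-)$ do not both occur among $S_0(\rho),\dots,S_4(\rho)$.
\end{itemize}
Below, $a,b,x,y$ are arbitrary letters, and $\bar x$ is the letter other than $x$.

\smallskip
\emph{Step 1.} Applying (B) to $ab\,xx\,yy$, to $a\,xx\,b\,yy$ and to $a\,xx\,yy\,b$ shows that
\begin{equation}\label{eq:s1}
 \sg{a\,xx\,yy}=\sg{xx\,a\,yy}=\sg{xx\,yy\,a}=:\gamma_{xy},
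\end{equation}
and that this sign does not depend on $a$.

\smallskip
\emph{Step 2.} We have $S_0(xxyy)=(\gamma_{xy},\gamma_{xy})$. The $x$-entry of $S_1(xxyy)$ and the $y$-entry of $S_3(xxyy)$ both equal $-\gamma_{xy}$. By (S), the other entry of each of these two pairs is $\gamma_{xy}$. This means
\begin{equation}\label{eq:s2}
 \sg{x\bar xx\,yy}=\sg{xx\,y\bar yy}=-\gamma_{xy}.
\end{equation}

\smallskip
\emph{Step 3.} From \eqref{eq:s1} and \eqref{eq:s2},
\[
 S_0(vwyy)=-S_2(vwyy)=(\gamma_{vy},-\gamma_{wy}),\qquad
 S_2(xxvw)=-S_4(xxvw)=(\gamma_{xv},-\gamma_{xw}).
\]
So (S) forces $\gamma_{vy}=\gamma_{wy}$ and $\gamma_{xv}=\gamma_{xw}$. After a reflection of $\RR^5$ we may assume that all $\gamma_{xy}=+1$.

\smallskip
\emph{Step 4.} By \eqref{eq:s1}, we have $S_3(xxx\bar x)=(-,-)$, and the $x$-entry of $S_0(xxx\bar x)$ is positive. By (S) its other entry is negative:
\begin{equation}\label{eq:s4}
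 \sg{\bar x\,xxx\,\bar x}=-1 .
\end{equation}

\smallskip
\emph{Step 5.} Rule (B) for the words $wvwvvw$ and $vwwvwv$ gives
\begin{align*}
 -\sg{vwvvw}+\sg{wwvvw}-\sg{wvvvw}+\sg{wvwvv}&=0,\\
 -\sg{wwvwv}+\sg{vwwwv}-\sg{vwwvv}+\sg{vwwvw}&=0 .
\end{align*}
By \eqref{eq:s1}--\eqref{eq:s4}, these read $-\sg{vwvvw}+1+1-1=0$ and $1-1-1+\sg{vwwvw}=0$. Hence
\[
 \sg{vwvvw}=\sg{vwwvw}=+1 .
\]

\smallskip
\emph{Step 6.} Step~5 says that $S_2(vwvw)=(+,+)$. The $v$-entry of $S_0(vwvw)$ is $\sg{vvwvw}=-1$, by \eqref{eq:s2}. So (S) gives $\sg{wvwvw}=+1$.

\smallskip
Now consider the vectors $w_1,v_2,w_3,w_4,v_5,v_6,w_7$. The determinants in \eqref{eq:cert} have the following signs.
\[
\begin{array}{l|cccccc}
 \text{determinant} & [12467] & [34567] & [13467] & [24567] & [14567] & [23467]\\ \hline
 \text{word} & wvwvw & wwvvw & wwwvw & vwvvw & wwvvw & vwwvw\\
 \text{sign} & + & + & - & + & + & +\\
 \text{reason} & \text{Step 6} & \eqref{eq:s1} & \eqref{eq:s2} & \text{Step 5} & \eqref{eq:s1} & \text{Step 5}
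\end{array}
\]
All three terms of \eqref{eq:cert} are positive, a contradiction.
\end{proof}

\subsection{From one witness to many chords}

\begin{proposition}\label{prop:five}
There is an absolute integer constant $B$ such that for every $t\ge1$, every balanced configuration of $m\ge Bt$ chords in $\RR^5$ is $t$-split.
\end{proposition}

\begin{proof}
Color each $5$-set of chords by the signs of its $32$ determinants. By Ramsey's theorem there is an absolute constant $R\ge7$ such that any $R$ chords contain seven that are homogeneous, and hence contain a witness. Put $b=\binom R6$ and $B=500\,b$, so that $m\ge R$. By double counting, at least $\binom m6/b$ sets of six chords carry a witness.

For a selection of size four, let $n_+$ and $n_-$ count the other chords on which its functional is positive, respectively negative, on both vectors. The selection belongs to $n_+n_-$ witnesses. There are $16\binom m4$ such selections, so one of them has
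\[
 n_+n_-\ \ge\ \frac{\binom m6}{16\,b\binom m4}\ =\ \frac{(m-4)(m-5)}{480\,b}.
\]
Since $n_\pm\le m-4$, both numbers are at least $(m-5)/(480\,b)\ge t$.
\end{proof}

\subsection{Reducing the dimension}

A linear functional $\ell$ \emph{separates} two vectors $a,b$ if $\ell(a)\ell(b)<0$.

\begin{lemma}\label{lem:twins}
Let $r,q$ be positive integers, and let $A$ be a set of $M=(3rq)^{2r}+1$ vectors in $\RR^r$. There is a probability distribution on the $2$-subsets of $A$ such that each linear functional separates a random pair with probability at most $1/q$.
\end{lemma}

\begin{proof}
Functionals have only finitely many sign patterns on $A$. If the claim fails, the minimax theorem gives a distribution on functionals under which each pair is separated with probability greater than $1/q$.

Draw $s=(3rq)^2$ functionals independently. A given pair is separated by none of them with probability at most $e^{-s/q}=e^{-3r\sqrt s}$. The number of pairs is at most $s^{2r}\le e^{2r\sqrt s}$. So some choice of $s$ functionals separates every pair. After a small perturbation, the $M$ vectors then lie in distinct regions of an arrangement of at most $s$ linear hyperplanes. But such an arrangement has at most $2\sum_{i<r}\binom{s-1}i\le 2s^{r-1}\le s^r<M$ regions.
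\end{proof}

\begin{theorem}\label{thm:split}
There is an absolute integer constant $C$ such that for all $k\ge2$, every balanced configuration of at least $N(k):=(Ck)^{40k}$ chords in $\RR^{2k+1}$ is $k$-split.
\end{theorem}

\begin{proof}
Put $r=2k+1$, $m=Bk$, $q=k(2m)^6$ and $M=(3rq)^{2r}+1$. Since $3rq=O(k^8)$ and $2r\le5k$, we can choose $C$ so that $m+(k-2)M\le(Ck)^{40k}$ for all $k\ge2$. Set aside a set $W$ of $m$ chords, and $k-2$ further disjoint sets of $M$ chords each. From the vectors $v_i$ of the $j$-th further set, draw a pair $\{a_j,b_j\}$ according to Lemma~\ref{lem:twins}, independently for $j=1,\dots,k-2$. Let $G$ be the union of these pairs. It is a selection of size $2k-4$.

Fix an index $j$ and a selection $T$ of size six from $W$. The $2k$ vectors of $(T\cup G)\setminus\{a_j,b_j\}$ span the kernel of a functional $\ell_{T,j}$, which vanishes on neither $a_j$ nor $b_j$. This kernel is determined by $T$ and the other pairs. So $\ell_{T,j}$ separates $a_j$ from $b_j$ with probability at most $1/q$. There are fewer than $q$ choices of $(T,j)$. We may therefore fix $G$ so that no $\ell_{T,j}$ separates $a_j$ from $b_j$.

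For such a $T$, apply $\ell_{T,j}$ to the linear dependence of the selection $T\cup G$. Only the terms of $a_j$ and $b_j$ survive, so their coefficients have opposite signs. Thus $G$ accounts for $k-2$ coefficients of each sign, and $T$ for three of each sign. Moreover, every selection of size five from $W$ forms a basis together with $G$.

It follows that the image of $W$ in $\RR^{2k+1}/\lin G\cong\RR^5$ is balanced. By Proposition~\ref{prop:five} it is $k$-split, and the splitting functional pulls back to $\RR^{2k+1}$.
\end{proof}

\section{Building polytopal spheres around a subcomplex}\label{sec:construct}

\subsection{Fans}

Our fans are finite and consist of pointed cones in $\RR^d$. The \emph{common refinement} of two fans is $\Sigma\wedge\Sigma'=\{\sigma\cap\sigma':\sigma\in\Sigma,\ \sigma'\in\Sigma'\}$. It contains every subfan that they share. A complete fan is \emph{polytopal} if it is the face fan of a polytope with the origin in its interior. Equivalently, its maximal cones are the domains of linearity of a convex, positively homogeneous function. Adding such functions shows that common refinements of polytopal fans are polytopal.

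We use two known facts.
\begin{itemize}
\item Every simplicial fan in $\RR^d$ is a subfan of a complete simplicial fan~\cite{EI,Roh}.
\item The stellar subdivision of the boundary complex of a polytope at a face is again the boundary complex of a polytope~\cite{ES}.
\end{itemize}

\begin{definition}
Let $K$ be a cs complex with vertex set $V$. A map $p\colon V\to\RR^d$ is a \emph{placement} if it sends the vertices of each face to linearly independent vectors, and $\cone p(F)\cap\cone p(G)=\cone p(F\cap G)$ for all faces $F,G$. These cones form a simplicial fan $K_p$.

The placement is \emph{odd} if $p(-z)=-p(z)$ for all $z\in V$. It is \emph{convex} if the origin is interior to $\conv p(V)$, and $p(F)$ is the vertex set of a face of $\conv p(V)$ for every $F\in K$.
\end{definition}

\subsection{Making an involution polytopal}

\begin{proposition}\label{prop:extend}
Suppose that an odd placement $p$ and a convex placement $q$ of $K$ in $\RR^d$ are joined by a path of placements. Then $K$ is a subcomplex of a polytopal cs $(d-1)$-sphere whose involution extends that of~$K$.
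\end{proposition}

\begin{proof}
\emph{Step 1: a piecewise linear involution.} Call two placements $p_1,p_2$ equivalent if there are a complete fan containing $K_{p_1}$ and a homeomorphism $\Phi$ of $\RR^d$ that is linear on each of its cones and satisfies $\Phi\circ p_1=p_2$. This relation is symmetric, because the image of the fan under $\Phi$ is a complete fan containing $K_{p_2}$. It is transitive by passing to common refinements.

Its classes are open. To see this, extend $K_{p_1}$ to a complete simplicial fan. Let $g$ be linear on each cone of that fan, with $g(p_1(z))=p_2(z)-p_1(z)$ for $z\in V$ and $g=0$ on all other rays. If $p_2$ is close to $p_1$, then $g$ has Lipschitz constant less than $1$, so $\mathrm{id}+g$ is a homeomorphism.

Hence $p$ and $q$ are equivalent, say via a fan $\Pi$ and a map $\Phi$. Define
\[
 \alpha(y)\ =\ \Phi\bigl(-\Phi^{-1}(y)\bigr).
\]
This is an involution that fixes only the origin, and $\alpha(q(z))=q(-z)$. It is linear on each cone of the complete fan $\Pi'=\Phi(\Pi\wedge(-\Pi))$, which contains $K_q$ because $-K_p=K_p$. A nonzero pointed cone on which $\alpha$ is linear cannot be invariant, since it would contain a nonzero fixed point $y+\alpha(y)$.

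\smallskip
\emph{Step 2: a polytopal refinement that keeps $K$.} Let $Q=\conv q(V)$, and let $\Sigma$ be the common refinement of $\Pi'$ and the face fan of $Q$. It contains $K_q$. For a maximal cone $\sigma\in\Sigma$, let $A_\sigma$ be the set of points in which the rays of $\sigma$ meet $\partial Q$. For small $\varepsilon>0$ put
\[
 Q_\sigma\ =\ \conv\bigl(q(V)\cup(1+\varepsilon)A_\sigma\bigr).
\]
The set $A_\sigma$ lies in a facet of $Q$. So $(1+\varepsilon)A_\sigma$ spans a facet of $Q_\sigma$, and $\sigma$ belongs to the face fan of $Q_\sigma$.

That face fan also contains $K_q$. Indeed, let $F\in K$ be nonempty. Since $\sigma$ and $\cone q(F)$ belong to one fan, $A_\sigma\cap\conv q(F)\subseteq q(F)$. Take a linear functional that equals $1$ on $\conv q(F)$ and is smaller on the rest of~$Q$. As $q(F)$ is linearly independent, we can change it by $O(\varepsilon)$ so that it equals $1/(1+\varepsilon)$ on $q(F)\cap A_\sigma$ and $1$ on $q(F)\setminus A_\sigma$. For small $\varepsilon$, the new functional is maximized on a face of $Q_\sigma$ that spans $\cone q(F)$.

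Let $\Sigma_1$ be the common refinement of the face fans of all the $Q_\sigma$. It is polytopal, contains $K_q$, and refines $\Sigma$. In particular, $\alpha$ is linear on each of its cones.

\smallskip
\emph{Step 3: symmetrization.} The complete fan $\Sigma_2=\Sigma_1\wedge\alpha(\Sigma_1)$ is invariant under $\alpha$ and contains $K_q$. Let $\varphi$ be a convex homogeneous function whose domains of linearity are the maximal cones of $\Sigma_1$. Then $\varphi+\varepsilon\,\varphi\circ\alpha$ is linear on each cone of $\Sigma_2$. Consider two adjacent maximal cones of $\Sigma_2$.
\begin{itemize}
\item If they lie in different maximal cones of $\Sigma_1$, then $\varphi$ is strictly convex across their common wall. So is $\varphi+\varepsilon\,\varphi\circ\alpha$ for small $\varepsilon>0$.
\item If they lie in the same maximal cone of $\Sigma_1$, then $\varphi$ and $\alpha$ are linear on their union, and their images under $\alpha$ lie in different maximal cones of $\Sigma_1$. So $\varphi\circ\alpha$, and with it the sum, is strictly convex across the wall.
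\end{itemize}
Therefore $\Sigma_2$ is the face fan of a polytope $Q'$. The boundary complex of $Q'$ contains $K$, and $\alpha$ acts on it with no invariant nonempty face.

\smallskip
\emph{Step 4: triangulation.} Stellarly subdivide all proper faces of $Q'$ of positive dimension that are not in $K$, in order of decreasing dimension, with a new vertex $b_\tau$ for the face $\tau$. The result is polytopal. Its faces are the simplices $F\cup\{b_{\tau_1},\dots,b_{\tau_s}\}$, where $F$ is a face of $K$ (possibly empty) or a vertex of $Q'$, and $F\subset\tau_1\subset\dots\subset\tau_s$ with all $\tau_i$ subdivided. This complex contains $K$, and $\alpha$ acts on it. An invariant nonempty simplex would have an invariant carrier in $\partial Q'$, so the action is free.
\end{proof}

\subsection{A clique with doubled vertices}

For $m\ge k$, let $K(m,k)$ be the complex with vertices $(x,i)$, where $x\in\{\pm1,\dots,\pm m\}$ and $i\in\{0,1\}$. Its facets are the sets $F\times\{0,1\}$ for all antipode-free $k$-subsets $F$ of $\{\pm1,\dots,\pm m\}$. Its involution is $(x,i)\mapsto(-x,i)$.

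\begin{proposition}\label{prop:doubled}
If $m\ge d\ge2k+1$, then $K(m,k)$ is a subcomplex of a polytopal cs $(d-1)$-sphere whose involution extends that of $K(m,k)$.
\end{proposition}

\begin{proof}
A \emph{frame} assigns two vectors $a_x,t_x\in\RR^d$ to each $x\in\{\pm1,\dots,\pm m\}$. Call it \emph{good} if for all antipode-free $k$-sets $F,G$:
\begin{enumerate}
\item[(i)] the vectors $a_x,t_x$ with $x\in F$ are linearly independent;
\item[(ii)] some linear functional vanishes on $a_x$ and $t_x$ for $x\in F\cap G$, is positive on $a_x$ for $x\in F\setminus G$, and is negative on $a_x$ for $x\in G\setminus F$.
\end{enumerate}
By (i), the functional in (ii) can be adjusted continuously when the frame is perturbed. So the good frames form an open set. For a good frame and small $\eta>0$, the map
\[
 p_\eta(x,i)\ =\ a_x+i\eta\,t_x
\]
is a placement, since the functional in (ii) shows that the cones over $F\times\{0,1\}$ and $G\times\{0,1\}$ meet in their common face. The bound on $\eta$ can be chosen uniformly on any compact set of good frames.

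The set of good frames is path-connected. For given $F,G$, consider the vectors $a_x$ with $x\in F\cup G$ and $t_x$ with $x\in F\cap G$. There are exactly $2k$ of them. If they are independent for all $F,G$, then the frame is good. The frames for which this fails form a finite union of algebraic sets of codimension $d-2k+1\ge2$. The complement of that union is dense and path-connected, so the open set of good frames is path-connected as well.

By Proposition~\ref{prop:extend}, it remains to find two good frames whose placements $p_\eta$, for all small $\eta>0$, are odd and convex, respectively.

For the first, choose $a_1,t_1,\dots,a_m,t_m$ in general linear position, and put $a_{-x}=-a_x$, $t_{-x}=-t_x$. Condition (i) is clear. Up to sign, (ii) involves at most $2k$ of the chosen vectors, so we may prescribe the values of a functional on them. A vector can occur twice only if $x\in F\setminus G$ and $-x\in G\setminus F$, and then the two requirements agree.

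For the second, let $\mu(s)=(s,s^2,\dots,s^d)$, choose distinct reals $s_x$, and let $o$ be an interior point of the convex hull of the points $\mu(s_x)$. Put $a_x=\mu(s_x)-o$ and $t_x=\mu'(s_x)$. Let $g_F$ be the affine function on $\RR^d$ with
\[
 g_F(\mu(s)-o)\ =\ c_F\prod_{x\in F}(s-s_x)^2,
\]
where $c_F>0$ is chosen so that $g_F(0)=1$. It vanishes on the lines $a_x+\RR t_x$ for $x\in F$, and is positive at $a_x$ for $x\notin F$. By Hermite interpolation, the points $a_x$ and $a_x+t_x$ with $x\in F$ are affinely independent. They lie on the hyperplane $g_F=0$, which misses the origin, so (i) holds. The linear functional $g_G-g_F$ satisfies (ii). Finally, for small $\eta$ the function $g_F$ is positive on all $p_\eta(x,i)$ with $x\notin F$, so $p_\eta$ is convex.
\end{proof}

\section{Results}\label{sec:results}

Throughout, $N(k)=(Ck)^{40k}$ is the number from Theorem~\ref{thm:split}.

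\subsection{All large cs-neighborly spheres of odd dimension}

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $\Delta$ be a cs $(2k-1)$-sphere that contains a $k$-clique of $N(k)$ antipodal pairs. Then $\Delta$ is not polytopal, and neither is any simplicial subdivision of $\Delta$ that keeps the faces of this clique.

In particular, no cs-neighborly $(2k-1)$-sphere with at least $2N(k)$ vertices is polytopal.
\end{theorem}

\begin{proof}
Suppose that such a subdivision, possibly $\Delta$ itself, is the boundary complex of a $2k$-polytope $P$. We may assume that the vertices of $P$ are in general position. The involution of $\Delta$ induces an involution $\alpha$ of $\partial P$ without fixed points, which permutes the faces of the clique linearly.

By Lemma~\ref{lem:balanced}, the pairs of the clique form a balanced configuration. By Theorem~\ref{thm:split}, some hyperplane has a set $I$ of $k$ pairs strictly on one side and a set $J$ of $k$ pairs strictly on the other. The faces of the clique on $I$ form the boundary complex of a $k$-dimensional cross-polytope. Their union $X$ is thus an invariant copy of $S^{k-1}$ with the antipodal action, and $J$ gives another such copy $Y$. The hyperplane strictly separates $X$ from $Y$, contradicting Lemma~\ref{lem:link}.
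\end{proof}

By~\cite{AI}, every PL sphere has a polytopal subdivision. For cs-neighborly spheres of odd dimension, any such subdivision is large.

\begin{corollary}\label{cor:subdiv}
For each $k\ge2$ there is a $c_k>0$ with the following property. Every polytopal simplicial subdivision of a cs-neighborly $(2k-1)$-sphere on $2n\ge2N(k)$ vertices has at least $c_kn^2$ new vertices.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, any $N=N(k)$ pairs span a $(k-1)$-face that contains a new vertex. So there are at least $\binom nk/\binom Nk$ such faces. Each new vertex is interior to a face with at least two vertices, and hence lies in at most $2^{k-2}\binom{n-2}{k-2}$ of them.
\end{proof}

\subsection{The further families of Novik and Zheng}

In~\cite{NZ2}, Novik and Zheng construct a second family $\Lambda^{2k-1}_n$ of cs-neighborly $(2k-1)$-spheres on $2n$ vertices. They also construct $\Omega(2^n)$ pairwise non-isomorphic cs-neighborly $3$-spheres on $2n$ vertices.

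\begin{corollary}
For $k\ge2$ and $n\ge N(k)$, neither $\Lambda^{2k-1}_n$ nor its suspension is polytopal. For $n\ge N(2)$, none of these $\Omega(2^n)$ three-dimensional spheres is polytopal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}, and recall that face links of polytopal spheres are polytopal.
\end{proof}

\begin{remark}
The sphere $\Delta^{2k-1}_n$ is a face link in $\Delta^{2k+2}_{n+3}$ by~\cite[Proposition~4.1]{NZ1}. So, using links as in~\cite{Pfe}, Theorem~\ref{thm:main} also recovers Pfeifle's theorem for large $n$ in every sphere dimension except~$4$. It does not recover the small cases: our constant $C$ comes from a hypergraph Ramsey number and is enormous. The examples of~\cite{MS} show that at least $2k+2$ pairs are needed in Theorem~\ref{thm:main}. We do not know whether that many suffice.
\end{remark}

\subsection{Face numbers of polytopal cs spheres}

The dimension in Theorem~\ref{thm:main} cannot be raised, even if we ask for almost all antipode-free $k$-sets to be faces.

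\begin{theorem}\label{thm:density}
Let $k\ge2$.
\begin{enumerate}
\item If $d=2k$, every polytopal cs $(d-1)$-sphere $\Delta$ on $2n\ge2N(k)$ vertices satisfies
\[
 \delta_k(\Delta)\ \le\ 1-2^{-k}\binom{N(k)}{k}^{-1}.
\]
\item If $d\ge2k+1$, there are polytopal cs $(d-1)$-spheres with arbitrarily large $k$-cliques. Moreover, there are polytopal cs $(d-1)$-spheres $\Delta_n$ on $2n$ vertices, for all large $n$, with $\delta_k(\Delta_n)\to1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:main}, any $N(k)$ pairs contain an antipode-free $k$-set that is not a face. By double counting, there are at least $\binom nk/\binom{N(k)}k$ such sets.

(2) Fix $m\ge d$, and take the sphere of Proposition~\ref{prop:doubled}; say it has $2n_0$ vertices. The vertices $(x,0)$ form a $k$-clique of $m$ pairs, which proves the first claim.

For $n\ge n_0$, subdivide the $2m$ disjoint edges $e_x=\{x\}\times\{0,1\}$ by $2(n-n_0)$ new vertices in total. Put equally many on $e_x$ and $e_{-x}$, and at least $\lfloor(n-n_0)/m\rfloor$ on each. This is a sequence of stellar subdivisions, so the resulting sphere $\Delta$ is polytopal. In each face it replaces the edges $e_x$ contained in that face by paths, and takes their join with the remaining vertices. So $\Delta$ is again cs.

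For an antipode-free $k$-set $F$, the face $F\times\{0,1\}$ has become a join of $k$ paths, and any choice of one vertex from each path is a face. Therefore
\[
 \delta_k(\Delta)\ \ge\ \frac{\binom mk\lfloor(n-n_0)/m\rfloor^k}{\binom nk}
 \ \xrightarrow{\ n\to\infty\ }\ \frac{m(m-1)\cdots(m-k+1)}{m^k}.
\]
The limit tends to $1$ as $m\to\infty$. Letting $m$ grow slowly enough with $n$ gives the spheres $\Delta_n$.
\end{proof}

Write $u_j(d,n)=f_j(\Delta^{d-1}_n)$ for the Adin--Stanley bound, the largest number of $j$-faces of a cs $(d-1)$-sphere on $2n$ vertices.

\begin{corollary}\label{cor:ubt}
Fix $d\ge4$.
\begin{enumerate}
\item If $d$ is even, there is a $c>0$ such that for large $n$, every polytopal cs $(d-1)$-sphere on $2n$ vertices has $f_j\le(1-c)\,u_j(d,n)$ for all $d/2-1\le j\le d-1$.
\item If $d$ is odd, there are polytopal cs $(d-1)$-spheres on $2n$ vertices with $f_j=(1-o(1))\,u_j(d,n)$ for all $0\le j\le d-1$.
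\end{enumerate}
\end{corollary}

\begin{proof}
Let $k=\lfloor d/2\rfloor$. The $h$-vector of a $(d-1)$-sphere on $2n$ vertices satisfies $h_i=O(n^{k-1})$ for $i<k$, and $h_k=f_{k-1}+O(n^{k-1})$. The Dehn--Sommerville relations $h_i=h_{d-i}$ and the formula $f_j=\sum_i\binom{d-i}{j+1-i}h_i$ then give
\[
 f_j\ =\ a_{d,j}\,f_{k-1}+O(n^{k-1})\qquad\text{for }k-1\le j\le d-1,
\]
with constants $a_{d,j}>0$. Hence $f_j/u_j(d,n)=\delta_k+O(1/n)$ in this range. For $j<k-1$ we have $f_j/u_j(d,n)=\delta_{j+1}\ge\delta_k$, because subsets of faces are faces. Now apply Theorem~\ref{thm:density}.
\end{proof}

\begin{remark}
The spheres $\Delta_n$ of Theorem~\ref{thm:density}(2) have $(1-o(1))\binom{2n}2$ edges. By~\eqref{eq:BN}, for large $n$ none of them has a centrally symmetric realization. So in every dimension $d\ge5$, dropping the symmetry of the realization raises the largest possible number of edges by a constant factor.
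\end{remark}

\begin{remark}
The spheres $\Delta_n$ are not exactly cs-neighborly. We leave open whether infinitely many cs-neighborly $2k$-spheres are polytopal for some $k\ge2$. Theorem~\ref{thm:density}(2) shows that neither large $k$-cliques nor the leading terms of the face numbers can rule this out.
\end{remark}

\end{document}
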